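\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}

\title{Slicings of almost-convex polygons:\\ algebraic generating functions for every concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The concavity of a self-avoiding polygon on the square lattice is half the difference between its perimeter and that of its bounding rectangle. The generating function for polygons of concavity $m$ has so far been determined only for $m\leq 2$. We slice polygons along their connected columns, and show that they grow according to a succession rule whose functional equations form a triangular system. With the kernel method, we deduce that for every $m$ the anisotropic generating function is algebraic of degree two. It lies in the same field as that of convex polygons, and its denominator is built from a list of factors that does not depend on $m$. These statements extend to polyominoes with holes. Finally, for each fixed $m$, we prove a two-term asymptotic formula for the number of polygons, whose second term was the subject of a conjecture of Enting, Guttmann, Richmond and Wormald.
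\end{abstract}

\section{Introduction}

Counting self-avoiding polygons on the square lattice by perimeter is a classical unsolved problem. A simple answer is not to be expected, since the anisotropic generating function (in which horizontal and vertical edges have different weights) is not D-finite~\cite{Rech}. Convex polygons, on the other hand, were counted by Delest and Viennot~\cite{DV}. Their anisotropic generating function~\cite{LC} is a rational function of $x$, $y$ and $\sqrt{\Delta}$, where
\[
\Delta=(1-x-y)^2-4xy .
\]

In 1992, Enting, Guttmann, Richmond and Wormald~\cite{EGRW} proposed to pass from convex polygons to all polygons one step at a time. A polygon has \emph{concavity} $m$ when its perimeter exceeds that of its bounding rectangle by $2m$, so that $m=0$ is the convex case. They proved that the number $N_{m,n}$ of polygons of concavity $m$ and perimeter $2n$ is asymptotic to $2^{2n-m-7}n^{m+1}/m!$ when $m=o(\sqrt n)$, and their series analysis led them to conjecture the next term. Lin~\cite{Lin} then solved the case $m=1$, and James, Jensen and Guttmann~\cite{JJG} the case $m=2$, by long case analyses on the positions of the indentations. Both generating functions turned out to be algebraic. For $m\geq3$, to our knowledge, no formula is available and the nature of the generating function has remained open. (Polygons of concavity $m$ are also called \emph{$m$-convex}. They should not be confused with the $k$-convex polyominoes recently counted in~\cite{CG,Pre}, which form a subfamily of the convex ones.)

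The main purpose of this article is to determine this nature for all $m$. We prove that the generating function always belongs to $\QQ(x,y,\sqrt\Delta)$, that its singularities are confined to a fixed finite set of curves, and that its order along $\Delta=0$ is exactly $m+2$. We also show that, for every fixed $m$, the first relative correction to the above estimate of $N_{m,n}$ is $-4/\sqrt{\pi n}$. We do not treat the case where $m$ grows with $n$.

We take the general idea of growing polyominoes and applying the kernel method from Beaton, Bouvel, Guerrini and Rinaldi~\cite{BBGR}. In their study of skinny and row-restricted slicings, a polyomino is cut into blocks that record how it was built, and a parameter $m$ restricts these blocks. The labels of the resulting succession rule are sorted into finitely many groups by truncating one of them at $m$, and this gives a finite system of equations for the kernel method. Our scheme is similar, with slices that may span several columns. For general $m$, the method of~\cite{BBGR} stops at an unproved linear independence statement. We avoid this difficulty by truncating at the concavity \emph{still available}, which makes the system triangular. For $m=0$ our rule reduces to the column-by-column construction of convex polygons in~\cite{BM}. We also borrow from~\cite{Rech} the device of describing polygons by duplicating rows of finitely many minimal ones. An analogous algebraicity theorem, for permutations with a fixed number of internal points, is due to Disanto, Duchi, Rinaldi and Schaeffer~\cite{DDRS}.

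Section~\ref{sec:def} gives the definitions and the precise statements. In Section~\ref{sec:slicings} we define the slicings and describe their growth. Section~\ref{sec:gf} translates this growth into functional equations and solves them, both for polygons and for arbitrary polyominoes. Section~\ref{sec:asy} is devoted to asymptotics, from which the order of the main singularity also follows.

\section{Polygons, polyominoes and their concavity}\label{sec:def}

A \emph{polyomino} is a finite, non-empty, edge-connected set of unit cells, considered up to translation. A \emph{hole} is a finite edge-connected component of its complement. The boundary of a polyomino is a simple closed curve exactly when there is no hole, and we then call the polyomino a \emph{polygon}.

\begin{definition}
A vertical (resp.~horizontal) \emph{run} of a polyomino $P$ is a maximal set of consecutive cells of $P$ in one column (resp.~row). Let $a(P)$ and $b(P)$ be the numbers of vertical and horizontal runs, and let $w(P)$ and $h(P)$ be the width and the height of $P$. The \emph{concavity} of $P$ is
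\[
\kappa(P)=\bigl(a(P)-w(P)\bigr)+\bigl(b(P)-h(P)\bigr).
\]
\end{definition}

Both terms of $\kappa(P)$ are non-negative. The boundary of $P$ has $2a(P)$ horizontal and $2b(P)$ vertical edges, so this definition agrees with the one in the introduction. We set
\[
C_m(x,y)=\sum_{P\text{ polygon},\ \kappa(P)=m}x^{a(P)}y^{b(P)},
\]
so that $C_m(t,t)=\sum_n N_{m,n}t^n$. For $n\geq4$, the formula of Delest and Viennot~\cite{DV} reads
\begin{equation}
N_{0,n}=(2n+3)4^{n-4}-4(2n-7)\binom{2n-8}{n-4}
=2n\,4^{n-4}\Bigl(1-\frac4{\sqrt{\pi n}}+O\bigl(n^{-1}\bigr)\Bigr).
\tag{DV}\label{eq:DV}
\end{equation}
Throughout the paper, $\sqrt\Delta$ is the power series with constant term $1$, and
\[
D=xy\,(1-x)(1-y)(1-x-y)\bigl((1-x)^2-y\bigr)\bigl((1-y)^2-x\bigr).
\]
Our two main results are the following.

\begin{theorem}\label{thm:main}
For every $m\geq0$, there exist an integer $\nu\geq0$ and polynomials $U_m,V_m\in\QQ[x,y]$, neither of them divisible by $\Delta$, such that
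\begin{equation}
C_m(x,y)=\frac1{D^{\nu}}\left(\frac{U_m(x,y)}{\Delta^{m+2}}+\frac{V_m(x,y)}{\Delta^{m+3/2}}\right).
\tag{GF$_m$}
\end{equation}
In particular, $C_m$ is algebraic of degree two.
\end{theorem}

\begin{theorem}\label{thm:asy}
For every fixed $m\geq0$, the sequence $4^{-n}N_{m,n}$ has a complete asymptotic expansion in decreasing powers of $n^{1/2}$, and
\[
N_{m,n}=\frac{2^{2n-m-7}\,n^{m+1}}{m!}\Bigl(1-\frac4{\sqrt{\pi n}}+O\bigl(n^{-1}\bigr)\Bigr).
\]
\end{theorem}

\section{Slicings along simple columns}\label{sec:slicings}

In this section and the next, $m$ is fixed, and $\cF$ denotes either the family of polygons or the family of all polyominoes.

\subsection{Definition of the slices}

A column of a polyomino is \emph{simple} if it consists of a single run. Its \emph{height} is then its number of cells. A polyomino of concavity at most $m$ has at most $m$ columns that are not simple.

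\begin{lemma}\label{lem:glue}
Let $P'$ be a polyomino whose last column is simple of height $k$, and $B$ a polyomino whose first column is simple of height $k$. Let $P$ be obtained by identifying these two columns. Denote by $e_+$ and $e_-$ the numbers of rows of $P'$ above and below the common column, and by $\alpha_+$ and $\alpha_-$ the same numbers for $B$. Then $P$ is a polyomino, it belongs to $\cF$ if and only if $P'$ and $B$ do, and
\begin{gather*}
a(P)=a(P')+a(B)-1,\qquad b(P)=b(P')+b(B)-k,\\
\kappa(P)=\kappa(P')+\kappa(B)+\min(e_+,\alpha_+)+\min(e_-,\alpha_-).
\end{gather*}
Every polyomino with a distinguished simple column is obtained in this way exactly once.
\end{lemma}

\begin{proof}
Clearly $P$ is connected. Conversely, cut a polyomino at a simple column, keeping this column in both parts. A path that leaves one part must leave and return through this column, so it can be shortened along the column. Hence both parts are connected.

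An empty cell above or below the common column is joined to infinity by a vertical line of empty cells. So every hole of $P$, $P'$ or $B$ lies strictly on one side of this column, and the holes of $P$ are those of $P'$ together with those of $B$.

The runs counted twice are the common column and the $k$ horizontal runs that meet it. Finally, $w(P)=w(P')+w(B)-1$, and $P'$ and $B$ have $k+\min(e_+,\alpha_+)+\min(e_-,\alpha_-)$ rows in common. The formulas follow.
\end{proof}

\begin{definition}
A \emph{slice} is an element of $\cF$ of concavity at most $m$, together with one of the following four kinds:
\begin{itemize}
\item a \emph{seed}, whose last column (its \emph{exit}) is its only simple column;
\item a \emph{block}, of width at least $2$, whose first column (its \emph{entry}) and last column (its \emph{exit}) are its only simple columns;
\item a \emph{cap}, whose first column (its \emph{entry}) is its only simple column;
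\item a \emph{lone slice}, which has no simple column.
\end{itemize}
For a slice $B$, we write $k(B)$ and $k'(B)$ for the heights of its entry and exit, with value $0$ when there is none. We write $\alpha_\pm(B)$ for the numbers of rows above and below the entry, and $\gamma_\pm(B)$ for the numbers of rows above and below the exit.
\end{definition}

A single column may serve as a seed or as a cap. By Lemma~\ref{lem:glue}, an element of $\cF$ of concavity $m$ is either a lone slice, or it is obtained in a unique way by gluing a seed, a possibly empty sequence of blocks, and a cap. We call this decomposition its \emph{slicing}.

\subsection{A succession rule with parameter $m$}

Call \emph{stem} an element of $\cF$ of concavity at most $m$ whose last column is simple. Stems grow from seeds by the addition of blocks. In the generating tree so defined each stem appears once, and a vertex may have infinitely many children. As in~\cite{GFGT,BBGR}, we describe this tree by labels and by a succession rule giving the labels of the children.

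\begin{definition}
Let $P$ be a stem whose last column has height $k$, with $e_+$ rows of $P$ above it and $e_-$ rows below it. The \emph{label} of $P$ is $(r,f_+,f_-;k)$, where
\[
r=m-\kappa(P)\qquad\text{and}\qquad f_\pm=\min(e_\pm,r+1).
\]
The triple $\tau=(r,f_+,f_-)$ is the \emph{type} of $P$. The \emph{cost} of a block or cap $B$ for this type is
\[
c=\kappa(B)+\min(f_+,\alpha_+)+\min(f_-,\alpha_-).
\]
\end{definition}

Note that there are finitely many types.

\begin{theorem}\label{thm:rule}
Stems grow according to the succession rule
\begin{equation}
(r,f_+,f_-;k)\ \rightsquigarrow\ \bigl(r-c,\ f'_+,\ f'_-;\ k'(B)\bigr),\qquad
f'_\pm=\min\bigl(\max(f_\pm-\alpha_\pm,0)+\gamma_\pm,\ r-c+1\bigr),
\tag{Conc$_m$}\label{rule}
\end{equation}
with one production for each block $B$ such that $k(B)=k$ and $c\leq r$. Gluing a cap $B$ with $k(B)=k$ gives concavity $m$ if and only if $c=r$.
\end{theorem}

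\begin{proof}
We have $\min(f_\pm,\alpha_\pm)=\min(e_\pm,\alpha_\pm,r+1)$. By Lemma~\ref{lem:glue}, either $c$ is the true increase of the concavity, or both numbers exceed $r$. This proves the conditions on $c$.

After a block is added, the number of rows above or below the last column becomes $\max(e_\pm-\alpha_\pm,0)+\gamma_\pm$. This gives $f'_\pm$ when $f_\pm=e_\pm$. Otherwise $e_\pm>f_\pm=r+1$, and $c\leq r$ forces $\alpha_\pm\leq c$. Then $e_\pm-\alpha_\pm$ and $f_\pm-\alpha_\pm$ are both at least $r-c+1$, so the formula holds again.
\end{proof}

For instance, when $m=1$, the pentomino shaped like the letter U has three simple columns. It is reached through the labels $(1,0,0;2)\rightsquigarrow(1,1,0;1)\rightsquigarrow(0,0,0;2)$.

Let us order the types by decreasing $r$ and, for equal $r$, by increasing $f_++f_-$, breaking ties arbitrarily. We say that the top (resp.~bottom) of a type is \emph{open} if $f_+=0$ (resp.~$f_-=0$), and \emph{closed} if $f_+=r+1$ (resp.~$f_-=r+1$).

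\begin{observation}\label{obs:tri}
A production of rule~\eqref{rule} never leads to an earlier type. It preserves the type if and only if $B$ has width $2$ and, for each sign, $\alpha_\pm=0$ unless that end is open, and $\gamma_\pm=0$ unless that end is closed.
\end{observation}

\begin{proof}
If $c>0$, then $r$ decreases. Now $c=0$ means that $\kappa(B)=0$, that is, $B$ has width $2$, and that for each sign $f_\pm=0$ or $\alpha_\pm=0$. In this case $f'_\pm=\min(f_\pm+\gamma_\pm,r+1)\geq f_\pm$, with equality exactly when $\gamma_\pm=0$ or $f_\pm=r+1$.
\end{proof}

\subsection{Classes of slices}

A \emph{band} of a slice is a maximal set of consecutive identical rows, and its \emph{thickness} is its number of rows. A band is \emph{thick} if its thickness is at least $m+1$.

\begin{definition}
Two slices of the same kind are in the same \emph{class} if they have the same sequence of bands up to thickness, and corresponding bands either have equal thickness or are both thick.
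\end{definition}

\begin{lemma}\label{lem:classes}
There are finitely many classes. The members of a class are obtained by giving arbitrary thicknesses at least $m+1$ to its thick bands, and each row of a thick band is a single run. The type of a seed depends only on its class. For a given type, so do the cost of a block or cap, and the type produced by a block.
\end{lemma}

\begin{proof}
A slice has width at most $m+2$, hence at most $2m+2$ vertical runs. Some vertical run starts or ends between any two consecutive bands, so there are at most $4m+4$ bands. This proves finiteness.

A thick band whose rows had several runs would contribute more than $m$ to the concavity. Therefore changing the thickness of a thick band preserves $b-h$. It also preserves $a$, $w$, the simple columns, the connectivity and the number of holes. So it gives another slice, with the same concavity.

Finally, each of $\alpha_\pm$ and $\gamma_\pm$ is the total thickness of a fixed set of bands, so its minimum with $m+1$ is constant on the class. Since $f_\pm\leq m+1$ and $r\leq m$, the costs and the types depend on $\alpha_\pm$ and $\gamma_\pm$ only through these minima.
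\end{proof}

\section{Generating functions and functional equations}\label{sec:gf}

The aim of this section is to prove the following statement.

\begin{theorem}\label{thm:alg}
Let $\cF$ be the family of polygons or that of all polyominoes, and let $m\geq0$. There exist $\nu\geq0$ and $U,V\in\QQ[x,y]$ such that
\[
\sum_{P\in\cF,\ \kappa(P)=m}x^{a(P)}y^{b(P)}=\frac{U+V\sqrt\Delta}{(D\Delta)^\nu}.
\]
\end{theorem}

\subsection{A ring of series}

Put $\xi=\sqrt x$. All our series belong to $\QQ[u][[\xi,y]]$, so that any $s\in\QQ[[\xi,y]]$ may be substituted for $u$. In the same ring we have the divided differences
\[
\delta_sF=\frac{F(u)-F(s)}{u-s},
\]
and the operator $\partial=u\,\delta_1$, which maps $u^k$ to $u+u^2+\dots+u^k$. Define
\[
s_0=\frac1{1-x},\qquad s_\pm=\frac1{1\mp\xi},\qquad \sigma=\frac{1+y-x-\sqrt\Delta}{2y},\qquad \Sigma=\{0,1,s_0,s_+,s_-,\sigma\}.
\]
The series $\sigma$ has constant term $1$, its inverse is $(1+y-x+\sqrt\Delta)/2$, and
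\begin{equation}
K(u):=(1-yu)(u-1)-xu=\sigma^{-1}(u-\sigma)(1-y\sigma u).
\tag{Ker}\label{eq:ker}
\end{equation}

\begin{definition}
Let $\Lambda$ be the $\QQ$-algebra generated by $\xi$, $y$, the elements of $\Sigma$, and the series $(1-yss')^{-1}$ for $s,s'\in\Sigma$. Let $\cR$ be the $\Lambda$-algebra generated by $u$ and the series $(1-ysu)^{-1}$ for $s\in\Sigma$.
\end{definition}

\begin{observation}\label{obs:closed}
If $F\in\cR$ and $s'\in\Sigma$, then $F(s')\in\Lambda$, $\delta_{s'}F\in\cR$ and $dF/du\in\cR$.
\end{observation}

\begin{proof}
The first and last claims are clear. For the second, use $\delta_{s'}(FG)=G\,\delta_{s'}F+F(s')\,\delta_{s'}G$, together with $\delta_{s'}u=1$ and $\delta_{s'}(1-ysu)^{-1}=ys\,(1-yss')^{-1}(1-ysu)^{-1}$.
\end{proof}

For a class $\cC$ of blocks or caps, and a series $F=\sum_kF_ku^k$, let
\[
T_\cC F=\sum_{B\in\cC}F_{k(B)}\;x^{a(B)-1}\,y^{b(B)-k(B)}\,u^{k'(B)}.
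\]
By Lemma~\ref{lem:glue}, $T_\cC$ describes the gluing of a slice of $\cC$, when $u$ marks the height of the last column.

\begin{lemma}\label{lem:T}
For a class $\cC$ of blocks or caps, $T_\cC$ maps $\cR$ to $\cR$. For a class $\cC$ of seeds or lone slices, the series $\sum_{B\in\cC}x^{a(B)}y^{b(B)}u^{k'(B)}$ belongs to $\cR$.
\end{lemma}

\begin{proof}
Give a slice $B$ the weight $x^{a(B)}y^{b(B)-k(B)}z^{k(B)}u^{k'(B)}$. One more row in a thick band multiplies this weight by $z$, $zu$, $yu$ or $y$, according to whether the band meets the entry only, both the entry and the exit, the exit only, or neither. By Lemma~\ref{lem:classes}, the total weight of $\cC$ is therefore
\[
\frac{M\,z^{k_0}}{(1-z)^{i}\,(1-zu)^{j}\,(1-yu)^{i'}\,(1-y)^{j'}},
\]
where $M$ is a monomial in $x,y,u$ divisible by $x$, and the exponents are non-negative integers. For seeds and lone slices $k_0=i=j=0$, and the claim follows.

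For blocks and caps, it remains to check that $\cR$ is stable under the linear map
\[
u^k\longmapsto[z^{k-k_0}]\,(1-z)^{-i}(1-zu)^{-j}.
\]
This map is $\mathcal B_j\,\mathcal A^{i}\,\delta_0^{k_0}$, where $\mathcal AF=\delta_1(uF)$ and
\[
\mathcal B_0F=F(0),\qquad \mathcal B_jF=\frac1{(j-1)!}\,\frac{d^{j-1}}{du^{j-1}}\bigl(u^{j-1}F\bigr)\quad\text{for }j\geq1.
\]
Indeed $\mathcal A^iu^k=\sum_{l\leq k} u^l\,[z^{k-l}](1-z)^{-i}$ and $\mathcal B_ju^l=[z^l](1-zu)^{-j}$. We conclude by Observation~\ref{obs:closed}.
\end{proof}

\subsection{Functional equations and their solution}

Let $F_\tau(u)$ be the generating function for stems of type $\tau$, where a stem of label $(\tau;k)$ has weight $x^ay^bu^k$. Suppose that $\tau$ has $o$ open ends and $d$ closed ends, so that $o+d\leq2$.

By Observation~\ref{obs:tri}, a production that preserves $\tau$ creates a new column as follows. One copies the last column, removes any number of cells at each closed end while leaving at least one cell, and then adds any number of cells at each open end. Each added cell starts a new horizontal run. Rule~\eqref{rule} thus gives
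\begin{equation}
F_\tau=G_\tau+\frac{x}{(1-yu)^{o}}\,\partial^{\,d}F_\tau .
\tag{Eq$_\tau$}\label{eq:sys}
\end{equation}
Here $G_\tau$ counts the seeds of type $\tau$, and the stems of type $\tau$ whose parent has another type. By Lemma~\ref{lem:classes} and Observation~\ref{obs:tri}, $G_\tau$ is a finite sum of generating functions for classes of seeds, and of terms $T_\cC F_{\tau'}$ with $\tau'$ earlier than $\tau$.

\begin{lemma}\label{lem:kernel}
For every type $\tau$, the series $F_\tau$ belongs to $\cR$.
\end{lemma}

\begin{proof}
We argue by induction along the order on types. Lemma~\ref{lem:T} then gives $G_\tau\in\cR$.

If $d=0$, then $F_\tau=(1-yu)^oG_\tau/((1-yu)^o-x)$. For $o=0,1,2$, the inverse of the denominator is respectively
\[
s_0,\qquad \frac{s_0}{1-ys_0u},\qquad \frac{s_+s_-}{(1-ys_+u)(1-ys_-u)},
\]
so $F_\tau\in\cR$.

For $d\geq1$, consider an equation
\[
F=G+\frac{\beta}{1-\theta u}\,\partial F,
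\]
where $G\in\cR$ and $(\beta,\theta)$ is one of $(x,0)$, $(\xi,0)$, $(-\xi,0)$ and $(x,y)$. Let $s$ be respectively $s_0$, $s_+$, $s_-$ and $\sigma$. In each case $(1-\theta u)(u-1)-\beta u=s^{-1}(u-s)(1-\theta su)$, so the equation reads
\[
s^{-1}(u-s)(1-\theta su)\,F(u)=(1-\theta u)(u-1)\,G(u)-\beta u\,F(1).
\]
We now apply the kernel method~\cite{GFGT}. Setting $u=s$ and using $(1-\theta s)(s-1)=\beta s$, we find $F(1)=G(s)$. The right-hand side is thus an element $H$ of $\cR$ with $H(s)=0$, and
\[
F=\frac{s}{1-\theta su}\,\delta_sH\in\cR .
\]
This settles the cases $(o,d)=(0,1)$ and $(1,1)$ of~\eqref{eq:sys}. For $(o,d)=(0,2)$, we write $1-x\partial^2=(1-\xi\partial)(1+\xi\partial)$ and use the argument twice.
\end{proof}

\subsection{The denominators}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $C$ be the series in the statement. It is the sum of the series for the classes of lone slices of concavity $m$, and of the series $T_\cC F_\tau$, where $\cC$ is a class of caps of cost $r$ for $\tau=(r,f_+,f_-)$. So $C\in\cR$ by Lemmas~\ref{lem:T} and~\ref{lem:kernel}. Since $C$ does not involve $u$, it lies in $\Lambda$.

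Put $\Theta=(1-x-y)^2-x(1-x)^2$. We claim that $\Lambda$ is contained in
\[
\Gamma=\QQ\bigl[\xi,y,\sqrt\Delta,(D\Delta\Theta)^{-1}\bigr].
\]
The series $\xi$, $s_0$, $s_\pm$ and $\sigma$ are units of $\Gamma$, so we only have to check that each $1-yss'$ is a unit too. This is trivial if $ss'=0$. Table~\ref{tab} deals with the other pairs that do not involve $\sigma$. Next, $1-y\sigma^2=\sigma\sqrt\Delta$. Finally, by~\eqref{eq:ker}, $1-y\sigma s$ divides $K(s)$ in $\Gamma$, and the values
\[
K(1)=-x,\qquad K(s_0)=-xys_0^2,\qquad K(s_\pm)=\pm\xi\,(1-ys_\pm^2)
\]
are units. The claim follows.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$(s,s')$ & $(1-yss')/(ss')$ & divides\\
\hline
$(1,1)$ & $1-y$ & $D$\\
$(1,s_0)$ and $(s_+,s_-)$ & $1-x-y$ & $D$\\
$(s_0,s_0)$ & $(1-x)^2-y$ & $D$\\
$(1,s_\pm)$ & $1-y\mp\xi$ & $(1-y)^2-x$, hence $D$\\
$(s_\pm,s_\pm)$ & $(1\mp\xi)^2-y$ & $\Delta$\\
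$(s_0,s_\pm)$ & $1-x-y\mp\xi(1-x)$ & $\Theta$\\
\hline
\end{tabular}
\caption{The factors created by evaluating elements of $\cR$ at $1$, $s_0$ and $s_\pm$.}\label{tab}
\end{table}

Hence $(D\Delta\Theta)^\nu C=U+V\sqrt\Delta+\xi\,(U'+V'\sqrt\Delta)$ for some $\nu$ and some $U,V,U',V'\in\QQ[x,y]$. The left-hand side contains only even powers of $\xi$, so the last term is zero. We obtain $C=R_1+R_2\sqrt\Delta$, where $R_1$ and $R_2$ are rational functions whose denominators divide $(D\Delta\Theta)^\nu$.

To remove $\Theta$, we use the symmetry between rows and columns. Reflection in the diagonal shows that $C$ is symmetric in $x$ and $y$. So is $\sqrt\Delta$, which is not rational, and therefore $R_1$ and $R_2$ are symmetric. Their reduced denominators then also divide $(D\Delta\,\Theta(y,x))^\nu$. Now $\Theta$ is irreducible, since it is monic and quadratic in $y$ with discriminant $4x(1-x)^2$. It has degree $3$ in $x$, whereas $\Theta(y,x)$, $\Delta$ and the factors of $D$ have degree at most $2$ in $x$. So $\Theta$ does not divide these reduced denominators.
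\end{proof}

\section{Asymptotic enumeration of polygons}\label{sec:asy}

The leading term found in~\cite{EGRW} reflects the fact that a typical polygon of concavity $m$ is a convex polygon with $m$ isolated defects. We prove a version of this fact that is precise enough to give the second term. Fix $m\geq1$, and put
\[
L=2n-2m,\qquad \lambda=\lceil\log^2n\rceil .
\]
Implied constants may depend on $m$. A quantity is \emph{negligible} if it is $O(n^m4^n\lambda^{j})$ for some $j$ depending only on $m$. Distances are measured in the $\ell^1$ norm.

\subsection{Frames}

We write lattice paths as words in the steps $\sN,\sE,\sS,\sW$.

\begin{definition}
A \emph{frame} is a quadruple of words $(\omega_1,\omega_2,\omega_3,\omega_4)$, its \emph{sides}, on the respective alphabets $\{\sN,\sE\}$, $\{\sE,\sS\}$, $\{\sS,\sW\}$ and $\{\sW,\sN\}$. We draw it as the path $\omega_1\omega_2\omega_3\omega_4$, which may intersect itself. It is \emph{closed} if its displacement is zero, and \emph{tame} if no side contains $\lambda$ consecutive equal letters.
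\end{definition}

Closed paths of this kind are a standard tool for convex polygons, see~\cite{BMG}. There are $O(n^44^n2^{-\lambda})$ frames of length at most $2n$ that are not tame. This remains negligible after multiplication by any power of $n$.

Given a polygon, consider its lowest vertex on the left edge of the bounding rectangle, its leftmost vertex on the top edge, its highest vertex on the right edge, and its rightmost vertex on the bottom edge. The boundary, read clockwise, visits them in this order. They cut it into four words, the \emph{sides} of the polygon. A step of the $i$-th side is \emph{forward} if it belongs to the $i$-th alphabet above, and \emph{backward} otherwise. The norms of the displacements of the sides add up to $2(w+h)$, so the number of backward steps is the concavity. Deleting them leaves a frame, the \emph{skeleton} of the polygon. In particular, convex polygons are closed frames. Their four sides begin and end with $\sN$, $\sE$, $\sS$ and $\sW$ respectively.

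The \emph{code} of a frame is the pair $(\pi,\pi')$ of words on $\{+1,-1\}$ defined as follows. The word $\pi$ records the changes of abscissa minus ordinate along $\omega_1\omega_3$, and $\pi'$ records the changes of abscissa plus ordinate along $\omega_2\omega_4$. We write $\sum\pi$ for the sum of the letters of $\pi$.

\begin{lemma}\label{lem:frames}
A frame with a prescribed displacement is determined by its code. Hence there are at most $(\ell+1)2^\ell$ frames with length $\ell$ and a prescribed displacement. At most $2^{\ell+1}$ of them have a prescribed side empty.
\end{lemma}

\begin{proof}
If the displacement is $(z_1,z_2)$, then
\[
z_1+z_2=|\omega_1|-|\omega_3|+\textstyle\sum\pi',\qquad z_1-z_2=|\omega_2|-|\omega_4|+\textstyle\sum\pi .
\]
So the code determines the four lengths, and then the four sides. There are $(\ell+1)2^\ell$ possible codes.

For the last claim, we may assume by rotation that $\omega_4$ is empty. Then $|\omega_2|=\ell-|\pi|$, and the second equation fixes the number $\mu$ of negative letters in $\pi$. The number of codes is at most $\sum_{j}\binom j\mu2^{\ell-j}\leq2^{\ell+1}$.
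\end{proof}

\subsection{Denting a convex polygon}

\begin{definition}
A \emph{site} of a frame $Q$ is an occurrence, within one side, of a factor $\sZ\sZ^j$, where $\sZ$ is a letter and $j\geq1$. Let $\sY$ be the other letter of the alphabet of that side, and $\overline\sY$ the opposite step. \emph{Denting} the site replaces $\sZ\sZ^j$ by $\sZ\,\overline\sY\,\sZ^j\,\sY$. We denote by $X(Q)$ the number of sites of $Q$.
\end{definition}

\begin{lemma}\label{lem:dent}
Up to a negligible error, $N_{m,n}$ equals $\sum_Q\binom{X(Q)}m$, where $Q$ ranges over the convex polygons of perimeter $L$.
\end{lemma}

\begin{proof}
Consider the pairs $(Q,\cS)$, where $Q$ is a closed frame of length $L$ and $\cS$ is a set of $m$ sites of $Q$. Such a pair is \emph{generic} if:
\begin{itemize}
\item $Q$ is tame;
\item any two sites of $\cS$ on the same side start more than $10\lambda$ steps apart;
\item each site of $\cS$ starts at distance more than $10\lambda$ from the three other sides, endpoints included.
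\end{itemize}

\noindent\textbf{Step 1.} \emph{The number of non-generic pairs is negligible.}
Since $X(Q)\leq L^2$, we may assume that $Q$ is tame. Then at most $\lambda$ sites start at each vertex, and $X(Q)\leq\lambda L$. By Lemma~\ref{lem:frames} there are $O(n4^n)$ closed frames. For each of them, $O(\lambda^2(\lambda L)^{m-1})$ sets $\cS$ violate the second condition, which is negligible in total.

For the third condition, it is enough to show that there are $O(\lambda^2n4^n)$ tame closed frames with a marked vertex $z$ lying within distance $10\lambda$ of a vertex $z'$ of another side. By symmetry, let $z$ be on the first side and $z'$ on the second or third. If $z'$ is on the second side, then at most $10\lambda$ steps $\sE$ separate $z$ from the end of the first side, because neither side contains $\sW$. As $Q$ is tame, this leaves $O(\lambda^2)$ choices for $z$ in each frame. If $z'$ is on the third side, fix the vector $z'-z$, in one of $O(\lambda^2)$ ways. The path from $z$ to $z'$ and, after a half-turn, the path from $z'$ to $z$ are frames with an empty fourth side and a prescribed displacement. By Lemma~\ref{lem:frames}, there are at most $\sum_{\ell\leq L}2^{\ell+1}2^{L-\ell+1}=O(n4^n)$ choices for these two paths.

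\medskip\noindent\textbf{Step 2.} \emph{Apart from a negligible number, the polygons counted by $N_{m,n}$ are obtained by denting the sites of a generic pair.}
Their skeletons have length $2n-m$ and a displacement of norm at most $m$. So there are $O(n4^n)$ skeletons, each coming from $O(n^m)$ polygons. We may discard the skeletons that are not tame. We may also discard the polygons in which a backward step is within $3\lambda$ steps of another backward step or of an end of its side, since there are $O(\lambda n^{m-1})$ of them per skeleton.

In a remaining polygon, consider a backward step $\overline\sY$. Its two neighbours are forward steps. They differ from $\sY$ by self-avoidance, so both equal the other forward letter $\sZ$. As the skeleton is tame, the step lies in a factor $\sZ\,\overline\sY\,\sZ^j\,\sY$ with $1\leq j<\lambda$, and these $m$ factors are disjoint. Removing $\overline\sY$ and $\sY$ from each of them gives a pair $(Q,\cS)$ from which the polygon is recovered by denting. By Step 1, we may discard the cases where this pair is not generic.

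\medskip\noindent\textbf{Step 3.} \emph{Denting is injective on generic pairs, and it produces the sides of a polygon if and only if $Q$ is a convex polygon.}
The dents are located by the backward steps and can be undone, which gives injectivity. All vertices created or removed by a dent are within distance $\lambda$ of the start $z$ of its site. So distinct dents do not meet, and the intersections between different sides are the same before and after denting.

Each dented side is self-avoiding. Indeed, suppose by symmetry that $\sZ=\sE$ and $\sY=\sN$. The new vertices lie strictly to the right of $z$ and strictly below it, where a path with steps $\sN$ and $\sE$ through $z$ has no vertex.

Finally, each site is more than $9\lambda$ steps away from both ends of its side. Since $Q$ is tame, it is at distance at least $9$ from the border of the bounding rectangle. So denting changes neither this rectangle nor the part of the path lying on its border. For a simple closed path, that part determines the orientation and the four cutting vertices. This proves Step 3.

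\medskip
A polygon obtained in Step 3 has perimeter $2n$ and $m$ backward steps. The three steps together therefore prove the lemma.
\end{proof}

\begin{lemma}\label{lem:compare}
Up to a negligible error, $N_{m,n}$ equals $N_{0,n-m}\,L^m/m!$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of all pairs $(\pi,\pi')$ of words on $\{+1,-1\}$ of total length $L-8$, so that $|\Omega|=(L-7)2^{L-8}$. Let $X^*(\pi,\pi')$ be the number of occurrences in $\pi\pi'$ of constant factors with length between $2$ and $\lambda$. For a uniform element of $\Omega$, the word $\pi\pi'$ is uniform, so the mean of $X^*$ is
\[
\sum_{j=2}^{\lambda}(L-7-j)\,2^{1-j}=L+O(1).
\]
Changing one letter changes $X^*$ by at most $\lambda^2$. The bounded differences inequality~\cite{McD} says that a function of $\ell$ independent variables, each affecting it by at most $c$, deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/(\ell c^2))$. Hence, for large $n$,
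\begin{equation}
|X^*-L|\leq2\lambda^3\sqrt n \tag{$\star$}\label{eq:conc}
\end{equation}
holds outside a proportion at most $2e^{-\lambda^2}$ of $\Omega$.

Let $Q$ be a convex polygon of perimeter $L$ whose sides all have length at least $2$. Removing the first and last step of each side leaves a closed frame of length $L-8$, and we map $Q$ to the code of this frame. This map into $\Omega$ is injective by Lemma~\ref{lem:frames}. If $Q$ is tame, then $X(Q)=X^*+O(\lambda^2)$, since the two counts differ only by factors that contain a removed step or straddle two sides.

Let $\Omega_0$ be the set of images of tame polygons that satisfy~\eqref{eq:conc}. By Lemma~\ref{lem:frames}, only $O(4^n)$ convex polygons have a side of length $1$. It follows that $|\Omega_0|=N_{0,n-m}-O(4^n)$. It also follows, using $X(Q)\leq\lambda L$ for tame frames, that the polygons not mapped into $\Omega_0$ contribute a negligible amount to the sum in Lemma~\ref{lem:dent}.

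By~\eqref{eq:DV} we have $|\Omega\setminus\Omega_0|=O(\sqrt n\,4^n)$. Therefore
\[
\sum_{\Omega_0}(X^*-L)=\sum_{\Omega}(X^*-L)-\sum_{\Omega\setminus\Omega_0}(X^*-L)=O(\lambda^3n4^n),
\]
where we used the mean of $X^*$ in the first sum and~\eqref{eq:conc} in the second. For the polygons mapped into $\Omega_0$,
\[
\binom{X(Q)}m=\frac{L^m}{m!}+\frac{L^{m-1}}{(m-1)!}\,(X^*-L)+O(\lambda^6n^{m-1}).
\]
Summing over $\Omega_0$ and applying Lemma~\ref{lem:dent} completes the proof.
\end{proof}

\subsection{Polygons of concavity $m$ for general $m$}

We now allow $m=0$ again, and write $C_m=R_1+R_2\sqrt\Delta$ as in Theorem~\ref{thm:alg}.

\begin{proof}[Proof of Theorem~\ref{thm:asy}]
We have $\Delta(t,t)=1-4t$ and $D(t,t)=t^2(1-t)^2(1-2t)(1-3t+t^2)^2$. So $t=1/4$ is the only possible singularity of the power series $C_m(t,t)$ in the disc $|t|<(3-\sqrt5)/2$. By singularity analysis~\cite[Chapter VI]{FS}, $4^{-n}N_{m,n}$ has a complete expansion in decreasing powers of $n^{1/2}$. The integer powers of $n$ come from $R_1$, and the others from $R_2$.

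On the other hand, Lemma~\ref{lem:compare} and~\eqref{eq:DV} give
\[
N_{m,n}=\frac{2^{2n-m-7}\,n^{m+1}}{m!}\Bigl(1-\frac4{\sqrt{\pi n}}+o\bigl(n^{-1/2}\bigr)\Bigr).
\]
This identifies the first two terms of the expansion, and the remaining ones have relative order $O(n^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The previous proof shows that $R_1(t,t)$ and $R_2(t,t)$ both have a pole of order $m+2$ at $t=1/4$. Since $\Delta$ is irreducible and $D(1/4,1/4)\neq0$, we can write
\[
C_m=D^{-\nu}\bigl(U_m\,\Delta^{-i}+V_m\,\Delta^{1/2-j}\bigr),
\]
where $\Delta$ divides neither $U_m$ nor $V_m$, and $i,j\geq m+2$ are integers. It remains to prove that $i,j\leq m+2$.

The points $(p^2,(1-p)^2)$ lie on the conic $\Delta=0$, so we can choose $p\in(0,1)$ such that $DU_mV_m$ does not vanish at this point. Put $x=\rho^2p^2$ and $y=\rho^2(1-p)^2$, which gives $\Delta=(1-\rho^2)(1-\rho^2(2p-1)^2)$. As $\rho$ increases to $1$, the above expression has exact order $(1-\rho)^{-\max(i,\,j-1/2)}$.

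Let us bound the series $C_m(x,y)$ directly. Give weight $p$ to horizontal steps and $1-p$ to vertical steps, and consider the frames with length $\ell$ and a prescribed displacement. Record only whether each step is horizontal or vertical. The weight of the frame is then the probability of the resulting word in $\ell$ independent trials.

Fix such a word, and let $g$ be the length of its longest constant factor. The displacement determines the number of horizontal steps in $\omega_1\omega_2$, so the end of $\omega_2$ has at most $g+1$ possible positions. It also determines the number of vertical steps in $\omega_2\omega_3$. So once the end of $\omega_1$ is chosen, that of $\omega_3$ has at most $g+1$ possible positions. The word therefore comes from at most $(\ell+1)(g+1)^2$ frames. Since the mean of $(g+1)^2$ is $O(\log^2\ell)$, the total weight of these frames is $O(\ell\log^2\ell)$.

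The skeletons of the polygons of concavity $m$ and perimeter $2n$ have $O(1)$ possible displacements, and each comes from $O(n^m)$ polygons. Hence
\[
C_m(x,y)=O\Bigl(\sum_{n\geq2}n^{m+1}(\log n)^2\,\rho^{2n}\Bigr)=O\bigl((1-\rho)^{-m-2-\varepsilon}\bigr)
\]
for every $\varepsilon>0$. So $\max(i,j-1/2)\leq m+2$, and the integers $i$ and $j$ are both equal to $m+2$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:alg} is constructive: for a given $m$, listing the classes of slices and solving the equations~\eqref{eq:sys} in order produces $C_m$. We have not carried out this computation for $m\geq3$. We leave open the determination of the least exponents of the individual factors of $D$, and of the range of $m$, as a function of $n$, in which the two-term formula of Theorem~\ref{thm:asy} remains valid.
\end{remark}

\begin{thebibliography}{99}

\bibitem{GFGT} C.~Banderier, M.~Bousquet-M\'elou, A.~Denise, P.~Flajolet, D.~Gardy and D.~Gouyou-Beauchamps, Generating functions for generating trees, \emph{Discrete Math.} 246 (2002), 29--55.

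\bibitem{BBGR} N.~R.~Beaton, M.~Bouvel, V.~Guerrini and S.~Rinaldi, Slicings of parallelogram polyominoes: Catalan, Schr\"oder, Baxter, and other sequences, arXiv:1511.04864.

\bibitem{BM} M.~Bousquet-M\'elou, A method for the enumeration of various classes of column-convex polygons, \emph{Discrete Math.} 154 (1996), 1--25.

\bibitem{BMG} M.~Bousquet-M\'elou and A.~J.~Guttmann, Enumeration of three-dimensional convex polygons, \emph{Ann. Comb.} 1 (1997), 27--53.

\bibitem{CG} A.~R.~Conway and A.~J.~Guttmann, $k$-convex polyominoes by semi-perimeter, arXiv:2606.13845.

\bibitem{DV} M.-P.~Delest and G.~Viennot, Algebraic languages and polyominoes enumeration, \emph{Theoret. Comput. Sci.} 34 (1984), 169--206.

\bibitem{DDRS} F.~Disanto, E.~Duchi, S.~Rinaldi and G.~Schaeffer, Permutations with few internal points, \emph{Electron. Notes Discrete Math.} 38 (2011), 291--296.

\bibitem{EGRW} I.~G.~Enting, A.~J.~Guttmann, L.~B.~Richmond and N.~C.~Wormald, Enumeration of almost-convex polygons on the square lattice, \emph{Random Structures Algorithms} 3 (1992), 445--461.

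\bibitem{FS} P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{JJG} W.~R.~G.~James, I.~Jensen and A.~J.~Guttmann, Exact generating function for 2-convex polygons, \emph{J. Phys. A} 41 (2008), 055001.

\bibitem{Lin} K.~Y.~Lin, Number of almost-convex polygons on the square lattice, \emph{J. Phys. A} 25 (1992), 1835--1842.

\bibitem{LC} K.~Y.~Lin and S.~J.~Chang, Rigorous results for the number of convex polygons on the square and honeycomb lattices, \emph{J. Phys. A} 21 (1988), 2635--2642.

\bibitem{McD} C.~McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{Pre} T.~Prellberg, Enumeration of $k$-convex polyominoes by semi-perimeter, arXiv:2611.02072.

\bibitem{Rech} A.~Rechnitzer, Haruspicy 2: the anisotropic generating function of self-avoiding polygons is not D-finite, \emph{J. Combin. Theory Ser. A} 113 (2006), 520--546.

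\end{thebibliography}

\end{document}
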